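\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two spectra for rough impedances]{Inverse spectral problems for
Sturm--Liouville operators with rough impedances.\\
Two spectra down to the critical smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem by two spectra for the operators
$-e^{-\phi}(e^{\phi}u')'$ with $\phi\in W_2^s(0,1)$, $1/2\le s\le1$.
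The value $s=1$ corresponds to potentials from $W_2^{-1}(0,1)$, and smaller
$s$ give more singular operators. For each $s$ we find explicit necessary
and sufficient conditions on the spectra and recover $\phi$ from them.
The criterion fails for $s<1/2$. For $s=1$ we also express
$\|\phi'\|_{L_2}$ exactly through the two spectra.
\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a real-valued function on $(0,1)$ such that the
\emph{impedance} $w:=e^\phi$ and its reciprocal are integrable. Put
$u^{[1]}:=wu'$. For $h\in[0,\infty]$ we define an operator in
$L_2((0,1);w\,dx)$ by
\[
  S_{\phi,h}u:=-w^{-1}(u^{[1]})'
\]
on those $u$ for which $u$ and $u^{[1]}$ are absolutely continuous, the
right-hand side lies in this space, and
\[
  u(0)=0,\qquad u^{[1]}(1)+hu(1)=0;
\]
for $h=\infty$ the second condition reads $u(1)=0$. This operator is
selfadjoint and positive, and its spectrum is discrete and simple.

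Operators with singular potentials are of this form. If
$\phi\in W_2^1(0,1)$, then multiplication by $\sqrt w$ turns $S_{\phi,h}$
into
\begin{equation}\label{eq:q}
  -\frac{d^2}{dx^2}+q,\qquad
  q=\tfrac12\phi''+\tfrac14(\phi')^2\in W_2^{-1}(0,1),
\end{equation}
understood as in \cite{HM2}. Conversely, take two operators with the same
real $q\in W_2^{-1}(0,1)$, the Dirichlet condition at $0$, and boundary
parameters $h_1<h_2\le\infty$ at $1$. Add a constant to $q$ to make them
positive. The equation $-g''+qg=0$ then has a solution $g\in W_2^1(0,1)$
that is positive on $[0,1]$ and obeys the $h_1$-condition at $1$. Normalize
it by $g(1)=1$ and put $\phi=2\log g$. Division by $g$ turns the two
operators into $S_{\phi,0}$ and $S_{\phi,h_2-h_1}$.

Our aim is to describe the spectra $(\la_n^2)$ of $S_{\phi,0}$ and
$(\mu_n^2)$ of $S_{\phi,h}$, $0<h\le\infty$, when $\phi$ runs through
$W_2^s(0,1)$ with $1/2\le s\le1$. For $s<1$ the potential in \eqref{eq:q}
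is only formal, and its leading term is an arbitrary real element of
$W_2^{s-2}$. At the scale-invariant endpoint $s=1/2$ this space is
$W_2^{-3/2}$, and both $w$ and $1/w$ may be unbounded on every subinterval.

For regular potentials, uniqueness is due to \textsc{Borg}~\cite{Bo}, and
the description of the spectra to \textsc{Levitan and Gasymov}~\cite{LG}
and \textsc{Marchenko}~\cite{Ma}. The case $q\in W_2^{-1}$, that is $s=1$,
was settled by \textsc{Hryniv and Mykytyuk}~\cite{HM2}. Their main theorem
says that for finite $h$ the spectra are characterized by interlacing and
the relations
\begin{equation}\label{eq:HM}
  \la_n=\pi(n-1/2)+\wt\la_n,\qquad \mu_n-\la_n=\frac{c+\nu_n}{n},
  \qquad c>0,
\end{equation}
with $(\wt\la_n),(\nu_n)\in\ell_2$. Later work on the scale
$q\in W_2^\theta$ by the same authors \cite{HM4}, by
\textsc{Savchuk and Shkalikov}~\cite{SS} and by \textsc{Hryniv}~\cite{Hr}
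includes uniform stability, but is confined to $\theta\ge-1$. The measure
potentials of \cite{ZQC} also belong to $W_2^{-1}$. The impedance form was
studied in \cite{An,CM,AHM} under the assumption that $\phi'$ is in $L_p$,
$p\ge1$, or is a measure. For general impedances uniqueness is known
\cite{EGNT}, and \textsc{Krein}'s theory \cite{KK} describes the spectra of
strings with arbitrary mass distribution; these results do not identify the
smoothness of the coefficient. To our knowledge, the spectra have not been
described for any $s<1$.

Theorem~\ref{thm:main} gives such a description for all $s\in[1/2,1]$ and
treats finite and infinite $h$ together. For $s<1$ the size of the
remainders in \eqref{eq:HM} no longer decides the matter. Its role passes
to a series with nonnegative terms, made of the logarithmic energy of the
eigenvalues and the entropies of two sequences of norming constants. For
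$s=1$ we obtain an exact formula for $\int(\phi')^2$
(Theorem~\ref{thm:sum}). One consequence of the criterion is that the
existence theorem of \cite{HM2} stays true, with $\phi\in W_2^s$, for
remainders in any $\ell_p$, $2<p<\infty$, and $s<1/2+1/p$
(Theorem~\ref{thm:asymp}).

We do not use transformation operators. We build a canonical system from
the two spectra and compute its Lyapunov exponent at imaginary values of
the spectral parameter in two ways. Several ingredients are borrowed. The
construction of the system is that of Stieltjes and Krein. The Lyapunov
exponent is the imaginary part of the quasimomentum of
\textsc{Marchenko and Ostrovskii} (see \cite{Ma}), which
\textsc{Korotyaev}~\cite{Ko} used for $\phi\in W_2^1$. The idea of reading
negative Sobolev norms from a spectral quantity on the imaginary axis comes
from \cite{KVZ,KT}; see also \cite{BD2}. The closest predecessor of
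Lemma~\ref{lem:K} is the entropy estimate of
\textsc{Bessonov and Denisov}~\cite{BD1} on the half-line. Characterization
by a sum rule with nonnegative terms follows the pattern of
\textsc{Killip and Simon}~\cite{KS}. The form of our sum rule was suggested
by the classical expression of a Toeplitz determinant through spectral
weights and a Vandermonde determinant, as used in \cite{KN}.

Section~\ref{sec:asymp} deals with the direct problem. In
Section~\ref{sec:red} we pass from two spectra to norming constants and to
a canonical system. The main theorems are proved in
Section~\ref{sec:main}. Section~\ref{sec:class} treats spectra of the form
\eqref{eq:HM} and contains two examples, and Section~\ref{sec:N} covers the
Neumann condition at $x=0$. Two auxiliary estimates are proved in
Appendix~\ref{sec:app}.

Throughout, the constants implied by $\lesssim$ and $\asymp$ may depend on
$s$ and on the given function or sequences, but not on the indices or on
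the parameter $y\ge1$.

\section{Asymptotics and interlacing of the spectra}\label{sec:asymp}

We extend $\phi$ to an even $2$-periodic function
$\sum_{k\in\bZ}\hat\phi_ke^{i\pi kx}$. We write $\langle f\rangle$ for the
mean over a period and put $\|f\|^2:=\langle|f|^2\rangle$. For $0<s\le1$
the inclusion $\phi\in W_2^s(0,1)$ is equivalent to
$|\phi|_s^2:=\sum|k|^{2s}|\hat\phi_k|^2<\infty$. If $s\ge1/2$, then
$e^{\pm\phi}\in L_p(0,1)$ for all finite $p$ by Lemma~\ref{lem:exp}, so
$S_{\phi,h}$ is defined.

Put
\[
  Q(y):=\frac y2\sum_{k\in\bZ}
    \frac{\pi^2k^2|\hat\phi_k|^2}{4y^2+\pi^2k^2}.
\]
The function $yQ(y)$ is nondecreasing, $Q(y)/y$ is nonincreasing, and
\begin{equation}\label{eq:Q}
  \int_1^\infty Q(y)y^{2s-2}\,dy\asymp|\phi|_s^2\quad(0<s<1),\qquad
  \lim_{y\to\infty}yQ(y)=\tfrac18\|\phi'\|^2,
\end{equation}
infinite values being allowed. For $\phi\in W_2^{1/2}(0,1)$ we set
$\chi_y:=\sum_{|k|\le y}\hat\phi_ke^{i\pi kx}$. Then
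$y\|\phi-\chi_y\|^2+y^{-1}\|\chi_y'\|^2\lesssim Q(y)\lesssim
|\phi|_{1/2}^2$, and Lemma~\ref{lem:exp} yields
\begin{equation}\label{eq:split}
  y\langle\cosh2(\phi-\chi_y)-1\rangle+y^{-1}\|\chi_y'\|^2
  \lesssim Q(y)\lesssim1.
\end{equation}
Until Section~\ref{sec:N} we write $\om_n:=\pi(n-1/2)$. All spectra are
listed in increasing order.

\begin{theorem}\label{thm:as}
Suppose that $1/2\le s\le1$ and $\phi\in W_2^s(0,1)$. Then the eigenvalues
$\la_n^2$ of $S_{\phi,0}$ satisfy
$\sum n^{2s-3}(\la_n-\om_n)^2<\infty$.
\end{theorem}

\begin{proof}
For $s=1$ we even have $(\la_n-\om_n)\in\ell_2$ by
\cite[Theorem~2.1]{HM2}. Let $s<1$, let $u$ be the $n$-th eigenfunction
with $u^{[1]}(0)>0$, and put $\chi=\chi_n$ and $f=\phi-\chi$. Define a
Pr\"ufer angle by
\[
  e^{\chi/2}u=R\sin\theta,\qquad
  \la_n^{-1}e^{-\chi/2}u^{[1]}=R\cos\theta,\qquad\theta(0)=0.
\]
Then $\theta(1)=\om_n$ by Sturm's oscillation theorem, and
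\[
  \theta'=\la_n(e^{-f}\cos^2\theta+e^f\sin^2\theta)
    +\chi'\sin\theta\cos\theta .
\]
Since $(e^{|f|}-1)^2\le2(\cosh2f-1)$, estimate \eqref{eq:split} gives
\[
  |\la_n-\om_n|\le\la_n\|e^{|f|}-1\|+\|\chi'\|
  \lesssim(\la_n+n)\sqrt{Q(n)/n}.
\]
As $Q$ is bounded, it follows first that $\la_n\lesssim n$ and then that
$(\la_n-\om_n)^2\lesssim nQ(n)$. It remains to use \eqref{eq:Q}.
\end{proof}

By a \emph{canonical system} we mean a system
\begin{equation}\label{eq:can}
  u'=zg_1v,\qquad v'=-zg_2u
\end{equation}
on a finite interval $[0,L]$, where $g_1,g_2\ge0$ are integrable and
$g_1+g_2>0$ a.e. Its monodromy matrix $M(z)$ maps $(u(0),v(0))^{\mathsf T}$
to $(u(L),v(L))^{\mathsf T}$, and we write
\[
  M=\begin{pmatrix}D&B\\-C&A\end{pmatrix},\qquad AD+BC=1.
\]
The entries are real entire functions of exponential type; $A,D$ are even
and $B,C$ are odd. Also $A(0)=D(0)=1$, $B'(0)=\int g_1$ and
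$C'(0)=\int g_2$. The equation $-(wu')'=z^2wu$ corresponds to the
\emph{impedance system}, in which $L=1$, $g_1=1/w$, $g_2=w$ and
$u^{[1]}=zv$.

\begin{lemma}\label{lem:dir}
Suppose that $e^{\pm\phi}\in L_1(0,1)$ and $0<h\le\infty$, and let
$(\la_n^2)$ and $(\mu_n^2)$ be the spectra of $S_{\phi,0}$ and
$S_{\phi,h}$. Then $\la_1<\mu_1<\la_2<\cdots$. The functions $A$ and
$A/h+B/z$ have simple zeros at $\pm\la_n$ and $\pm\mu_n$ respectively and
no other zeros. Moreover,
\begin{equation}\label{eq:weyl}
  \frac BA=\sum_{n=1}^\infty\frac{2z\al_n}{\la_n^2-z^2},\qquad
  \frac CA=\sum_{n=1}^\infty\frac{2z\be_n}{\la_n^2-z^2},
\end{equation}
where the \emph{norming constants} $\al_n,\be_n$ are positive and
$\al_n\be_n=A'(\la_n)^{-2}$.
\end{lemma}

\begin{proof}
The solution with $u(0)=0$ and $u^{[1]}(0)=1$ has $u(1)=B/z$ and
$u^{[1]}(1)=A$. This identifies the zeros. It also shows that $B/(zA)$ is
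the value at $(1,1)$ of the Green function of $S_{\phi,0}-z^2$. Mercer's
theorem gives the first expansion with $2\al_n=e_n(1)^2>0$, where $e_n$ are
the normalized eigenfunctions. Replacing $\phi(x)$ by $-\phi(1-x)$
preserves $A$ and interchanges $B$ and $C$, which gives the second
expansion.

Since $BC=1$ at the zeros of $A$, these zeros are simple. Taking residues,
we find that $\al_n\be_n=A'(\la_n)^{-2}$. Finally, the function
$h^{-1}+\sum2\al_n/(\la_n^2-\zeta)$ is positive for $\zeta<\la_1^2$, and
between consecutive poles it runs from $-\infty$ to $+\infty$ with positive
derivative. This proves the assertions on $\mu_n$.
\end{proof}

\section{Reduction to norming constants and a canonical system}
\label{sec:red}

Suppose that $0<\la_1<\mu_1<\la_2<\cdots$ and $\la_n/n\to\pi$. We put
\[
  \Phi(z):=\prod_{n=1}^\infty\Bigl(1-\frac{z^2}{\la_n^2}\Bigr),\qquad
  \Psi(z):=\prod_{n=1}^\infty\Bigl(1-\frac{z^2}{\mu_n^2}\Bigr),
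\]
and
\begin{equation}\label{eq:ab}
  a_n:=-\frac{\la_n\Psi(\la_n)}{\Phi'(\la_n)},\qquad
  b_n:=\frac1{a_n\Phi'(\la_n)^2}.
\end{equation}
These numbers are positive by interlacing.

The pairs $(\phi,h)$ and $(\phi+c,e^ch)$ give the same operator for every
real $c$. We remove this freedom by the normalization
\begin{equation}\label{eq:norm}
  \frac1h+\int_0^1e^{-\phi}\,dx=1.
\end{equation}

\begin{lemma}\label{lem:ab}
In the setting of Lemma~\ref{lem:dir}, assume \eqref{eq:norm}. Then
$A=\Phi$, $\al_n=a_n$ and $\be_n=b_n$. In particular,
\begin{equation}\label{eq:krein}
  \sum_{n=1}^\infty\frac{a_n+b_n}{\la_n^2}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The functions $A$ and $A/h+B/z$ are of order at most $1/2$ in $z^2$ and
equal $1$ at the origin. By Hadamard's theorem they coincide with $\Phi$
and $\Psi$. Hence $\al_n=-B(\la_n)/A'(\la_n)=a_n$, and the rest follows
from Lemma~\ref{lem:dir}.
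\end{proof}

We use the following two theorems of Krein and de Branges.

\begin{proposition}[\cite{dB,Ro}]\label{pr:dB}
Every nonzero entry of $M$ has exponential type $\int_0^L\sqrt{g_1g_2}$.
If the variable is chosen so that $g_1+g_2=1$ a.e., then $M$ determines
$L$, $g_1$ and $g_2$ uniquely.
\end{proposition}

The next lemma is a version of Krein's theorem on regular strings
\cite{KK}. We prove it because the proof contains the reconstruction
procedure.

\begin{lemma}\label{lem:ex}
Suppose that $0<\la_1<\mu_1<\la_2<\cdots$, that $\la_n/n\to\pi$, and that
\eqref{eq:krein} holds. Then there is a canonical system, unique up to a
change of variable, for which $A=\Phi$ and \eqref{eq:weyl} holds with
$\al_n=a_n$ and $\be_n=b_n$. For this system $\int_0^L\sqrt{g_1g_2}=1$ and
\begin{equation}\label{eq:Psi}
  \Psi=\ga A+B/z,\qquad
  \ga:=\prod_{n=1}^\infty\la_n^2/\mu_n^2\ge0.
\end{equation}
\end{lemma}

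\begin{proof}
Put $A_N:=\prod_{n\le N}(1-z^2/\la_n^2)$ and
$B_N:=A_N\sum_{n\le N}2za_n/(\la_n^2-z^2)$. We expand the odd rational
Herglotz function $B_N/A_N$ in a Stieltjes continued fraction. This
represents $(B_N,A_N)^{\mathsf T}$ as the second column of a product $M_N$
of $2N$ matrices that are alternately of the forms
\[
  \begin{pmatrix}1&0\\-lz&1\end{pmatrix},\qquad
  \begin{pmatrix}1&lz\\0&1\end{pmatrix},\qquad l>0.
\]
Thus $M_N$ is the monodromy matrix of a system in which $(g_1,g_2)$ takes
only the values $(0,1)$ and $(1,0)$. Its length is $L_N=B_N'(0)+C_N'(0)$.

Since $\deg C_N<2N$ and $B_NC_N=1$ at the zeros of $A_N$, we have
\[
  \frac{C_N}{A_N}=\sum_{n\le N}\frac{2zb_{n,N}}{\la_n^2-z^2},\qquad
  b_{n,N}=\frac1{a_nA_N'(\la_n)^2}
   =b_n\prod_{m>N}\Bigl(1-\frac{\la_n^2}{\la_m^2}\Bigr)^2 .
\]
The numbers $b_{n,N}$ increase to $b_n$. By \eqref{eq:krein}, the functions
$A_N,B_N,C_N$ converge locally uniformly to the required $A,B,C$. The
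fourth entry converges because $\det M_N=1$, and $L_N$ tends to a finite
limit $L$.

Extend the coefficients by zero beyond $L_N$ and pass to a weak-$*$
convergent subsequence. The limit satisfies $g_1+g_2=1$ on $[0,L]$. For
fixed $z$ the solutions are uniformly Lipschitz, so we may pass to the
limit in the integral form of \eqref{eq:can}. The limit system therefore
has monodromy matrix $\lim M_N$. Uniqueness and the value of
$\int\sqrt{g_1g_2}$ follow from Proposition~\ref{pr:dB}, since $\Phi$ has
type $1$.

By interlacing, the $N$-th partial product of $\Psi/\Phi$ equals
$\ga_N+\sum_{n\le N}2a_{n,N}/(\la_n^2-z^2)$ with positive coefficients, and
$a_{n,N}\to a_n$. Subtract the value at $z=i$. The terms become
\[
  \frac{2a_{n,N}}{\la_n^2+1}\cdot\frac{z^2+1}{\la_n^2-z^2}.
\]
Here the first factors have sums bounded in $N$ and the second factors tend
to $0$ as $n\to\infty$. Thus we may let $N\to\infty$ termwise. With Fatou's
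lemma this gives $\Psi/\Phi=\ga+\sum2a_n/(\la_n^2-z^2)$ for some
$\ga\ge0$. Letting $z=iy$, $y\to\infty$, we identify $\ga$.
\end{proof}

We call this system \emph{associated} with the two sequences. By
Lemma~\ref{lem:ab}, the system associated with the spectra of $S_{\phi,0}$
and $S_{\phi,h}$, normalized by \eqref{eq:norm}, is the impedance system of
$\phi$. So the operators are recovered as follows. We compute $a_n$ from
\eqref{eq:ab}, expand $B_N/A_N$ in continued fractions, and take the weak
limit $(g_1,g_2)$; by uniqueness no subsequence is needed. Then $h=1/\ga$,
and $\phi=\frac12\log(g_2/g_1)$ in the variable
$x=\int_0^t\sqrt{g_1g_2}$.

\section{Description of the spectral data}\label{sec:main}

We put
\[
  G(t):=t-1-\log t\ge0,\qquad
  d_{nm}:=\frac{\la_n^2-\la_m^2}{\om_n^2-\om_m^2}\quad(n\ne m).
\]
For a positive sequence $c=(c_n)$ we write
$\bar c_n:=(c_1+\dots+c_n)/n$. Our main result is the following.

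\begin{theorem}\label{thm:main}
Suppose that $1/2\le s\le1$ and that $(\la_n)$ and $(\mu_n)$ are increasing
sequences of positive numbers. Then $(\la_n^2)$ and $(\mu_n^2)$ are the
spectra of $S_{\phi,0}$ and $S_{\phi,h}$ for some real-valued
$\phi\in W_2^s(0,1)$ and some $h\in(0,\infty]$ if and only if
\begin{itemize}
\item[(1)] $\la_1<\mu_1<\la_2<\mu_2<\cdots$;
\item[(2)] $\sum_n n^{2s-3}(\la_n-\om_n)^2<\infty$;
\item[(3)] with $a_n$ and $b_n$ given by \eqref{eq:ab},
\[
  \sum_{n=1}^\infty n^{2s-2}\Bigl[G\Bigl(\frac{a_n}{\bar a_n}\Bigr)
   +G\Bigl(\frac{b_n}{\bar b_n}\Bigr)+\sum_{m<n}G(d_{nm})\Bigr]<\infty.
\]
\end{itemize}
Under the normalization \eqref{eq:norm} the pair $(\phi,h)$ is unique, and
$h=\prod\mu_n^2/\la_n^2$.
\end{theorem}

For $s>1/2$ the means $\bar a_n$ and $\bar b_n$ in (3) may be replaced by
suitable positive constants; see Lemma~\ref{lem:ent}(c). For $s=1$ the
criterion comes from an identity. Put
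$E(c):=\inf_{t>0}\sum_nG(tc_n)$ and
\[
  \cE:=E(a)+E(b)+\sum_{n=1}^\infty G\Bigl(\frac{\la_n^2}{\om_n^2}\Bigr)
    +4\sum_{m<n}G(d_{nm}).
\]

\begin{theorem}\label{thm:sum}
Suppose that $\phi\in W_2^1(0,1)$ is real-valued and $0<h\le\infty$. Then
the spectra of $S_{\phi,0}$ and $S_{\phi,h}$ satisfy
\[
  \frac18\int_0^1(\phi')^2\,dx=\cE.
\]
\end{theorem}

Both proofs use one function. For a canonical system with
$\int\sqrt{g_1g_2}=1$ and for $y\ge1$ we define $\kappa(y)>0$ and $K(y)$ by
\[
  \sinh^2\kappa(y):=-B(iy)C(iy),\qquad K(y):=\kappa(y)-y.
\]
We show first that the decay of $K$ measures the smoothness of the system.
We then express $K$ through the spectral data and show that the same decay
is equivalent to (3). These steps occupy the next three lemmata. We say
that a system is \emph{of class $W_2^s$} if a change of variable makes it
the impedance system of some $\phi\in W_2^s(0,1)$.

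\begin{lemma}\label{lem:K}
Suppose that $\int_0^L\sqrt{g_1g_2}=1$. Then $K\ge0$. For $1/2\le s<1$ the
system is of class $W_2^s$ if and only if
\begin{equation}\label{eq:Ks}
  \int_1^\infty K(y)y^{2s-2}\,dy<\infty.
\end{equation}
It is of class $W_2^1$ if and only if $\liminf_{y\to\infty}yK(y)<\infty$,
and then $yK(y)\to\frac18\|\phi'\|^2$.
\end{lemma}

\begin{proof}
\emph{A formula for $K$.} Extend $g_1,g_2$ to even $2L$-periodic
functions. For $z=iy$, after $iv$ is renamed $v$, the system becomes
$u'=yg_1v$, $v'=yg_2u$. Put $b:=-iB(iy)>0$ and $c:=-iC(iy)>0$. The transfer
matrix over a period is
\[
  \begin{pmatrix}A(iy)&b\\c&D(iy)\end{pmatrix}
  \begin{pmatrix}D(iy)&b\\c&A(iy)\end{pmatrix}.
\]
It has positive entries, determinant $1$ and trace
$2+4bc=2\cosh2\kappa$. Hence there is a solution with $u,v>0$ that is
multiplied by $e^{2\kappa}$ over a period. The function
$\psi=\psi_y:=\log(v/u)$ is periodic, and
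\begin{equation}\label{eq:ric}
  \psi'=y(g_2e^{-\psi}-g_1e^\psi),\qquad
  (\log uv)'=y(g_1e^\psi+g_2e^{-\psi}).
\end{equation}
Integrating the second equation over a period, we get
\begin{equation}\label{eq:Kform}
  4K(y)=y\int_0^{2L}
   \bigl(\sqrt{g_1}\,e^{\psi/2}-\sqrt{g_2}\,e^{-\psi/2}\bigr)^2dt\ge0.
\end{equation}
This is a periodic counterpart of a formula for the entropy in
\cite[Sect.~2]{BD1}.

\emph{Sufficiency.} Each of the assumed conditions on $K$ implies that
$\liminf K=0$. We show first that $Z:=\{t\in[0,L]:g_1g_2=0\}$ is a null
set. The function $P_y:=ye^{\psi_y}$ solves $P_y'=y^2g_2-g_1P_y^2$. Hence
$\Delta:=P_y-P_1$ satisfies
\[
  \Delta'+g_1(P_y+P_1)\Delta=(y^2-1)g_2\ge0.
\]
So $\Delta(t)\exp\int_0^tg_1(P_y+P_1)$ is nondecreasing. It tends to $0$ as
$t\to-\infty$, whence $\Delta\ge0$. Thus $ye^{\psi_y}\ge e^{\psi_1}$, and
by symmetry $ye^{-\psi_y}\ge e^{-\psi_1}$. Now \eqref{eq:Kform} gives
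\[
  4K(y)\ge e^{-\max|\psi_1|}\int_Z(g_1+g_2)\,dt,\qquad y\ge1,
\]
so that $Z$ is indeed null.

It follows that $x=\int_0^t\sqrt{g_1g_2}$ has an absolutely continuous
inverse. In the variable $x$ we obtain an impedance system with
$e^\phi=\sqrt{g_2/g_1}$. Here $e^{\pm\phi}\in L_1(0,1)$, and so
$\phi\in L_2(0,1)$. With $f:=\phi-\psi$, relations \eqref{eq:ric} and
\eqref{eq:Kform} read
\[
  \psi'=2y\sinh f,\qquad K=y\langle\cosh f-1\rangle .
\]
Thus $\|f\|^2\le2K/y$. Since $|\sinh f-f|\le\cosh f-1$, we also have
$\psi'=2yf+r$ with $\langle|r|\rangle\le2K$. Therefore
\[
  i\pi k\hat\phi_k=(2y+i\pi k)\hat f_k+\hat r_k,\qquad|\hat r_k|\le2K.
\]
Divide by $2y+i\pi k$, take $\ell_2$-norms over $k\ne0$, and use
$\sum_{k\ne0}(4y^2+\pi^2k^2)^{-1}\le1/(2y)$. The result is
\begin{equation}\label{eq:low}
  \sqrt{Q(y)}\le\sqrt{K(y)}+K(y).
\end{equation}

In particular $\min(Q,1)\le4K$. If \eqref{eq:Ks} holds, then
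$\int_1^\infty\min(Q,1)\,dy/y<\infty$. Since $Q(y')\ge Q(y)/2$ for
$y\le y'\le2y$, this forces $Q\to0$. Hence $Q\le4K$ for large $y$, and
$\phi\in W_2^s$ by \eqref{eq:Q}. If $\liminf yK<\infty$, then
\eqref{eq:low} and \eqref{eq:Q} give $\frac18\|\phi'\|^2\le\liminf yK$.

\emph{Necessity.} Consider an impedance system and a real $2$-periodic
function $\chi$ with $\|\chi'\|<\infty$. Put $U:=e^{\chi/2}u$ and
$V:=e^{-\chi/2}v$. Then
\begin{align*}
  \tfrac12(U^2+V^2)'&=\tfrac12\chi'(U^2-V^2)+2y\cosh(\phi-\chi)\,UV\\
   &\le\bigl(\tfrac14(\chi')^2+y^2\cosh^2(\phi-\chi)\bigr)^{1/2}(U^2+V^2).
\end{align*}
The square root is at most $y\cosh(\phi-\chi)+(\chi')^2/(8y)$, and
$\frac12\log(U^2+V^2)$ increases by $2\kappa$ over a period. Hence
\[
  K(y)\le y\langle\cosh(\phi-\chi)-1\rangle+\frac{\|\chi'\|^2}{8y}.
\]
For $s<1$ we take $\chi=\chi_y$. Then $K\lesssim Q$ by \eqref{eq:split},
and \eqref{eq:Ks} follows from \eqref{eq:Q}. For $s=1$ we take $\chi=\phi$
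and get $yK\le\frac18\|\phi'\|^2$. The lemma is proved.
\end{proof}

To compute $K$ from the spectral data, we put
\[
  \de_n:=\Bigl|\frac{\la_n^2}{\om_n^2}-1\Bigr|,\qquad
  \rho_n:=\frac{\la_n^2+y^2}{\om_n^2+y^2},\qquad
  p_n:=\frac{2y\coth y}{\om_n^2+y^2}.
\]
Then $\sum p_n=1$ and $p_n\asymp y/(n^2+y^2)$. Condition (2) means that
$\sum n^{2s-1}\de_n^2<\infty$; in particular, $(\de_n)\in\ell_2$. Under (2)
the numbers $\rho_n$ stay in a compact subset of $(0,\infty)$ independent
of $y$, and
\begin{equation}\label{eq:rho}
  |\rho_n-1|\le\de_n,\qquad
  G(\rho_n)\lesssim\frac{n^2\de_n^2}{n^2+y^2}.
\end{equation}
We also put
\[
  J_y(c):=\inf_{t>0}\sum_{n=1}^\infty p_nG(tc_n),\qquad
  F(y):=2\log\frac{\sinh\kappa(y)}{\sinh y}.
\]
Since $\kappa\ge y$, we have
\begin{equation}\label{eq:FK}
  2K(y)\le F(y)\le2K(y)\coth y.
\end{equation}

\begin{lemma}\label{lem:id}
Assume (1), (2) and \eqref{eq:krein}. Then for the associated system
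\begin{equation}\label{eq:id}
\begin{aligned}
  F(y)={}&J_y(a/\rho)+J_y(b/\rho)+\sum_np_nG(\la_n^2/\om_n^2)\\
   &+2\sum_n\sum_{m\ne n}p_n\bigl[G(d_{nm})-G(\rho_m)\bigr],
\end{aligned}
\end{equation}
and all the series converge absolutely.
\end{lemma}

\begin{proof}
Put $\Sigma_a:=\sum p_na_n/\rho_n$ and $a_n^*:=a_n/(\rho_n\Sigma_a)$, and
define $\Sigma_b$ and $b_n^*$ likewise. Then $\sum p_na_n^*=1$, and
\eqref{eq:G} shows that $J_y(a/\rho)=\sum p_nG(a_n^*)$. The same holds for
$b$. By \eqref{eq:weyl},
\[
  e^{F}=\Bigl(\frac{\Phi(iy)}{\cosh y}\Bigr)^2\Sigma_a\Sigma_b .
\]
Next,
\[
  \frac{|\Phi'(\la_n)|}{\Phi(iy)}=\frac{2\la_n}{\la_n^2+y^2}
    \prod_{m\ne n}\frac{|\la_m^2-\la_n^2|}{\la_m^2+y^2}.
\]
Dividing this by the same identity for $\cos z$, we get
\begin{equation}\label{eq:prod}
  \rho_n|\Phi'(\la_n)|\frac{\cosh y}{\Phi(iy)}
   =\frac{\la_n}{\om_n}\prod_{m\ne n}\frac{d_{nm}}{\rho_m}.
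\end{equation}
As $a_nb_n=\Phi'(\la_n)^{-2}$, it follows that for every $n$
\[
  F=-\log a_n^*-\log b_n^*-\log\frac{\la_n^2}{\om_n^2}
    -2\sum_{m\ne n}\log\frac{d_{nm}}{\rho_m}.
\]
We substitute $-\log t=G(t)-(t-1)$, multiply by $p_n$ and sum over $n$.
The linear terms $a_n^*-1$ and $b_n^*-1$ contribute zero. So \eqref{eq:id}
follows once we show that
\begin{equation}\label{eq:lin}
  \sum_np_n\Bigl(\frac{\la_n^2}{\om_n^2}-1\Bigr)
   +2\sum_n\sum_{m\ne n}p_n(d_{nm}-\rho_m)=0,
\end{equation}
with absolute convergence.

A direct computation gives
\begin{equation}\label{eq:sym}
  p_n(d_{nm}-\rho_m)=2y\coth y\,\frac{\rho_m-\rho_n}{\om_m^2-\om_n^2}
   =p_m(d_{nm}-\rho_n).
\end{equation}
We write $\rho_m-\rho_n=(\rho_m-1)-(\rho_n-1)$. The two resulting double
series converge absolutely, because
\[
  \sum_n\sum_{m\ne n}\frac{|\rho_n-1|}{|\om_m^2-\om_n^2|}
  \lesssim\sum_n\de_n\frac{\log(n+1)}n<\infty.
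\]
The expansion $\tan z/(2z)=\sum_m(\om_m^2-z^2)^{-1}$ near $z=\om_n$ yields
$\sum_{m\ne n}(\om_m^2-\om_n^2)^{-1}=1/(4\om_n^2)$. Hence the second term
in \eqref{eq:lin} equals
\[
  -2y\coth y\sum_n\frac{\rho_n-1}{\om_n^2}
   =-\sum_np_n\frac{\la_n^2-\om_n^2}{\om_n^2},
\]
which proves \eqref{eq:lin}. Finally, $\sum_mG(\rho_m)<\infty$ by
\eqref{eq:rho}. All the other terms in \eqref{eq:id} are nonnegative, so
their sums are finite as well.
\end{proof}

\begin{lemma}\label{lem:spec}
Assume (1), (2) and \eqref{eq:krein}. If $1/2\le s<1$, then (3) is
equivalent to \eqref{eq:Ks} for the associated system. If $s=1$, then
$yK(y)\to\cE\in[0,\infty]$ as $y\to\infty$, and (3) is equivalent to
$\cE<\infty$.
\end{lemma}

\begin{proof}
\emph{The case $s<1$.} Here ``integrable'' refers to the measure
$y^{2s-2}dy$ on $[1,\infty)$. Note that
\begin{equation}\label{eq:pint}
  \int_1^\infty p_n\,y^{2s-2}\,dy\asymp n^{2s-2}.
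\end{equation}
We rewrite \eqref{eq:id} as
\begin{equation}\label{eq:FR}
  F=J_y(a/\rho)+J_y(b/\rho)
    +2\sum_np_n\sum_{m\le2n,\,m\ne n}G(d_{nm})+R,
\end{equation}
where
\begin{align*}
  R:={}&\sum_np_nG(\la_n^2/\om_n^2)
   -2\sum_mG(\rho_m)\sum_{n\ge m/2,\,n\ne m}p_n\\
   &+2\sum_m\sum_{n<m/2}p_n\bigl[G(d_{nm})-G(\rho_m)\bigr].
\end{align*}
We claim that $|R|$ is integrable. By \eqref{eq:rho} and the bound
$\sum_{n\ge m/2}p_n\lesssim y/m$, the first two sums are
$\lesssim\sum_mp_mm\de_m^2$.

For $n<m/2$ we have $|d_{nm}-1|\lesssim\de_m+\de_nn^2/m^2$. This tends to
$0$ as $m\to\infty$, uniformly in $n$, so these $d_{nm}$ stay in a compact
subset of $(0,\infty)$. The mean value theorem and \eqref{eq:sym} now give
\begin{align*}
  p_n|G(d_{nm})-G(\rho_m)|
   &\lesssim p_m(\de_m+\de_n)(\de_m+\de_nn^2/m^2)\\
   &\lesssim p_m\bigl[(m/n)^s\de_m^2+(n/m)^s\de_n^2\bigr].
\end{align*}
Since $s<1$, we conclude from \eqref{eq:pint} that
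\[
  \int_1^\infty|R|\,y^{2s-2}dy\lesssim
  \sum_mm^{2s-2}\Bigl[m\de_m^2+\sum_{n<m}\Bigl(\frac nm\Bigr)^s\de_n^2\Bigr]
  \lesssim\sum_nn^{2s-1}\de_n^2<\infty.
\]

By \eqref{eq:FK}, condition \eqref{eq:Ks} therefore holds if and only if
each of the three nonnegative terms in \eqref{eq:FR} is integrable. For the
third term, \eqref{eq:pint} and the symmetry $d_{nm}=d_{mn}$ show that this
means $\sum_nn^{2s-2}\sum_{m<n}G(d_{nm})<\infty$. For the other two terms,
\eqref{eq:Gprod} gives
\[
  J_y(c/\rho)\lesssim J_y(c)+\sum p_n\de_n^2,\qquad
  J_y(c)\lesssim J_y(c/\rho)+\sum p_n\de_n^2,
\]
and $\sum p_n\de_n^2$ is integrable. It remains to apply
Lemma~\ref{lem:ent}(b) to $c=a$ and $c=b$.

\emph{The case $s=1$.} We multiply \eqref{eq:id} by $y$ and let
$y\to\infty$. By \eqref{eq:rho} and dominated convergence,
\[
  y\sum_mG(\rho_m)\lesssim\sum_mm\de_m^2\frac{my}{m^2+y^2}\to0.
\]
The numbers $yp_n\tanh y$ increase to $2$, so monotone convergence applies
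to the series with $G(\la_n^2/\om_n^2)$ and $G(d_{nm})$.

We claim that $yJ_y(c/\rho)\to2E(c)$ for every positive sequence $c$. With
$E_N$ as in Appendix~\ref{sec:app},
\[
  yJ_y(c/\rho)\ge E_N(c/\rho)\min_{n\le N}yp_n\to2E_N(c),
\]
and $E_N(c)\to E(c)$ by Lemma~\ref{lem:ent}(a). Conversely, suppose that
$\sum G(tc_n)<\infty$. Then $yp_nG(tc_n/\rho_n)\lesssim G(tc_n)+\de_n^2$,
and dominated convergence gives $\limsup yJ_y(c/\rho)\le2\sum G(tc_n)$.
This proves the claim.

Thus $yF\to2\cE$, and $yK\to\cE$ by \eqref{eq:FK}. The last assertion
follows from Lemma~\ref{lem:ent}(c), since
$\sum G(\la_n^2/\om_n^2)\lesssim\sum\de_n^2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:sum}]
Let $\phi\in W_2^s(0,1)$ and $h$ be normalized by \eqref{eq:norm}.
Conditions (1) and (2) follow from Lemma~\ref{lem:dir} and
Theorem~\ref{thm:as}. By Lemma~\ref{lem:ab}, \eqref{eq:krein} holds and the
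associated system is the impedance system of $\phi$. Lemmata~\ref{lem:K}
and \ref{lem:spec} now give (3). For $s=1$ they also give
$\frac18\|\phi'\|^2=\lim yK=\cE$.

Conversely, assume (1)--(3). Then $\la_n/n\to\pi$, and \eqref{eq:krein}
holds by Lemma~\ref{lem:ent}(d). So the associated system exists. By
Lemmata~\ref{lem:spec} and \ref{lem:K} it is, after a change of variable,
the impedance system of some $\phi\in W_2^s(0,1)$. Put $h:=1/\ga$. Then
$A=\Phi$ and $A/h+B/z=\Psi$, so $S_{\phi,0}$ and $S_{\phi,h}$ have the
prescribed spectra. Setting $z=0$ gives \eqref{eq:norm}.

Uniqueness follows from Lemmata~\ref{lem:ab} and \ref{lem:ex}, because the
requirement $g_1g_2=1$ fixes the variable.
\end{proof}

\section{The case of spectra with vanishing remainders}\label{sec:class}

For $1/2<s\le1$ we denote by $\cX_s$ the space of real sequences $(x_n)$
such that $x_n\to0$ and $\sum n^{2s-2}x_n^2<\infty$. Then $\cX_1=\ell_2$.
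By H\"older's inequality, $\ell_p\subset\cX_s$ if $2<p<\infty$ and
$s<1/2+1/p$. For $s=1$ the next theorem is the existence theorem of
\cite{HM2}.

\begin{theorem}\label{thm:asymp}
Suppose that $1/2<s\le1$, that $0<\la_1<\mu_1<\la_2<\cdots$, and that
\eqref{eq:HM} holds with $(\wt\la_n),(\nu_n)\in\cX_s$. Then $(\la_n^2)$ and
$(\mu_n^2)$ are the spectra of $S_{\phi,0}$ and $S_{\phi,h}$ for some
real-valued $\phi\in W_2^s(0,1)$ and some finite $h>0$.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are clear, and $\ga>0$. We verify (3). Extend the
sequences to $\bZ$ by $\la_{1-n}=-\la_n$ and $\wt\la_{1-n}=-\wt\la_n$. For
$n\ge1$ and $m\in\bZ\setminus\{n\}$ put
\[
  q_{nm}:=\frac{\wt\la_n-\wt\la_m}{\pi(n-m)},\qquad
  r_n:=\sum_{m\in\bZ\setminus\{n\}}q_{nm}^2.
\]
The numbers $1+q_{nm}=(\la_n-\la_m)/(\om_n-\om_m)$ stay in a compact subset
of $(0,\infty)$, and $r_n\to0$. Since
$\sum_{n\ge1,\,n\ne m}n^{2s-2}(n-m)^{-2}\lesssim(1+|m|)^{2s-2}$, we have
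$\sum n^{2s-2}r_n<\infty$. The identity
$d_{nm}=(1+q_{nm})(1+q_{n,1-m})$ gives $\sum_{m<n}G(d_{nm})\lesssim r_n$.
This settles the last term in (3).

We write $x_n\equiv x_n'$ if the difference is a constant plus an element
of $\cX_s$. The residue of $\Psi/\Phi$ at $\la_n$ gives
\begin{equation}\label{eq:an}
  a_n=\frac\ga2(\mu_n^2-\la_n^2)\prod_{m\ge1,\,m\ne n}
    \Bigl(1+\frac{\mu_m^2-\la_m^2}{\la_m^2-\la_n^2}\Bigr).
\end{equation}
The differences $\mu_m^2-\la_m^2$ are bounded, so the product is
$1+O(n^{-1}\log n)$ as $n\to\infty$. Hence $\log a_n\equiv0$.

As $s>1/2$, we have $\sum_{m\ge1}|\wt\la_m|/m<\infty$, so
$P:=\prod_{m\ge1}\om_m^2/\la_m^2$ converges. Comparison of $\Phi$ with
$\cos z$ gives
\[
  |\Phi'(\la_n)|=P\,\frac{\la_n}{\om_n}\prod_{m\ge1,\,m\ne n}d_{nm}
   =P\prod_{m\in\bZ\setminus\{n\}}(1+q_{nm}),
\]
the last product being a principal value. Let
$(Hx)_n:=\sum_{m\ne n}x_m/(\pi(n-m))$ be the discrete Hilbert transform on
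$\bZ$. Then $\log|\Phi'(\la_n)|=\log P-(H\wt\la)_n+O(r_n)$, and so
$\log b_n\equiv2(H\wt\la)_n$.

For $2^j\le n<2^{j+1}$ let $x^j$ be the restriction of $\wt\la$ to
$2^{j-1}\le m\le2^{j+2}$, and put $\xi_n:=2(Hx^j)_n$. Then
\[
  |2(H\wt\la)_n-\xi_n|\lesssim\sum_{m\ge1}\frac{|\wt\la_m|}{n+m}.
\]
The right-hand side belongs to $\cX_s$, because the matrix
$(n/m)^{s-1}/(n+m)$ is bounded in $\ell_2$ (apply Schur's test with the
vector $(n^{-1/2})$). Thus $\log b_n\equiv\xi_n$.

The norm of $H$ in $\ell_k(\bZ)$, $k\ge2$, is $\cot(\pi/2k)\le k$
\cite{BK}. Since $\|x^j\|_{\ell_\infty}\to0$, for large $j$ we get
\[
  \sum_{2^j\le n<2^{j+1}}G(e^{\xi_n})\le\sum_{k\ge2}\frac{(2k)^k}{k!}
   \|x^j\|_{\ell_\infty}^{k-2}\|x^j\|_{\ell_2}^2
   \lesssim\|x^j\|_{\ell_2}^2 .
\]
Hence $\sum n^{2s-2}G(e^{\xi_n})<\infty$. By \eqref{eq:Gprod}, the series
$\sum n^{2s-2}[G(ta_n)+G(t'b_n)]$ converges for suitable $t,t'>0$.
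Lemma~\ref{lem:ent}(c) completes the proof.
\end{proof}

The following example shows why Theorem~\ref{thm:main} is not phrased in
terms of remainders. Let $1/2<s<1$, $r>0$ and $\la_n=\om_n$. Put
$\mu_n^2=\om_n^2+n^{-r}$ if $n$ is a power of $2$, and
$\mu_n^2=\om_n^2+1$ otherwise. Then $d_{nm}=1$ and $b_n=1/a_n$, where $a_n$
is given by \eqref{eq:an}. By Lemma~\ref{lem:ent}(c), condition (3) holds
if and only if $r<2-2s$. Yet for every $r$ relation \eqref{eq:HM} holds
with $c=1/(2\pi)$, where $\nu_n\to-c$ along the powers of $2$ and
$\nu_n=O(1/n)$ elsewhere. In particular $\sum n^{2s-2}\nu_n^2<\infty$ for
every $r$. So the assumption $\nu_n\to0$ in Theorem~\ref{thm:asymp} is not
necessary, but it cannot simply be dropped.

The range of $s$ in Theorem~\ref{thm:main} cannot be extended downwards.
Take $\la_n=\pi n$ and $\mu_n=\pi(n+1/2)$. Then $\Phi=\sin z/z$ and
$\Psi=\cos z/(1-4z^2/\pi^2)$. Hence $a_n\asymp1$, $b_n\asymp n^2$ and
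$d_{nm}=(n+m)/(n+m-1)$, so (1)--(3) hold for every $s<1/2$. But
\eqref{eq:krein} fails. By Lemma~\ref{lem:ab}, no $\phi$ with
$e^{\pm\phi}\in L_1(0,1)$ produces these spectra.

\section{The case of the Neumann condition at the left endpoint}
\label{sec:N}

Let $S^N_{\phi,h}$ be the operator obtained by replacing $u(0)=0$ with
$u^{[1]}(0)=0$. The first eigenvalue of $S^N_{\phi,0}$ is zero. The pairs
of operators in \cite[Sect.~5]{HM2} take the form $S^N_{\phi,0}$,
$S^N_{\phi,h}$ with $\phi\in W_2^1(0,1)$ once we subtract their lowest
eigenvalue and divide by its eigenfunction. In this section we put
\[
  \om_n:=\pi(n-1),\qquad
  \Phi(z):=z\prod_{n\ge2}\Bigl(1-\frac{z^2}{\la_n^2}\Bigr),\qquad
  a_n:=\frac{\Psi(\la_n)}{\Phi'(\la_n)},
\]
and define $\Psi$, $b_n$ and $d_{nm}$ by the same formulae as before.

\begin{theorem}\label{thm:N}
Suppose that $1/2\le s\le1$ and that $(\la_n)$ and $(\mu_n)$ are increasing
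sequences of nonnegative numbers with $\la_1=0$. Then $(\la_n^2)$ and
$(\mu_n^2)$ are the spectra of $S^N_{\phi,0}$ and $S^N_{\phi,h}$ for some
real-valued $\phi\in W_2^s(0,1)$ and some $h\in(0,\infty]$ if and only if
conditions (1)--(3) of Theorem~\ref{thm:main} hold in the present notation.
Under the normalization $\int_0^1e^\phi\,dx=1$ the pair $(\phi,h)$ is
unique.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:K} does not involve boundary conditions. We go through the
remaining steps. Put $\eps_1:=1/2$ and $\eps_n:=1$ for $n\ge2$.

In Theorem~\ref{thm:as} the Pr\"ufer angle now runs from $\pi/2$ to
$\pi/2+\om_n$, and the estimate is unchanged. For $s=1$ the inclusion
$(\la_n-\om_n)\in\ell_2$ is contained in \cite[Theorem~5.1]{HM2}.

In Lemmata~\ref{lem:dir} and \ref{lem:ab} we now have $C=\Phi$ and
$D-zC/h=\Psi$. The values of the Green function at $(1,1)$ and $(0,0)$ give
\[
  -\frac DC=\sum_n\frac{2\eps_nza_n}{\la_n^2-z^2},\qquad
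  -\frac AC=\sum_n\frac{2\eps_nzb_n}{\la_n^2-z^2}
\]
in place of \eqref{eq:weyl}; here we use that $AD=1$ at the zeros of $C$.

In Lemma~\ref{lem:ex} we truncate $\Phi$ and the first of these series to
define $C_N$ and $D_N$; note that $D_N(0)=a_1=1$. Then
$(D_N,-C_N)^{\mathsf T}$ is the first column of a product of $2N-1$
elementary factors. Hence $\deg A_N<\deg C_N$, and the passage to the limit
is the same. The last paragraph of that proof, applied to
$-\Psi/(z\Phi)$, gives $\Psi=D-\ga zC$ with some $\ga\ge0$. We take
$h=1/\ga$.

In Lemma~\ref{lem:id} we put $\de_1:=0$ and
\[
  p_n:=\frac{2\eps_ny\tanh y}{\om_n^2+y^2},\qquad
  F:=2\log\frac{\cosh\kappa}{\cosh y}.
\]
Then $\sum p_n=1$ and $2K\tanh y\le F\le2K$. Since
$\cosh^2\kappa=A(iy)D(iy)$, we have
$e^F=(|\Phi(iy)|/\sinh y)^2\Sigma_a\Sigma_b$. Formula \eqref{eq:prod}
becomes
\[
  \rho_n|\Phi'(\la_n)|\frac{\sinh y}{|\Phi(iy)|}
   =\prod_{m\ne n}\frac{d_{nm}}{\rho_m}.
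\]
The linear terms now sum to
\[
  \sum_n\sum_{m\ne n}p_n(d_{nm}-\rho_m)=-2y\tanh y\sum_{n\ge2}(\rho_n-1)
   \sum_{m\ne n}\frac{\eps_n+\eps_m}{\om_m^2-\om_n^2}=0,
\]
because $\rho_1=1$ and
$\sum_{m\ge2,\,m\ne n}(\om_m^2-\om_n^2)^{-1}=3/(4\om_n^2)$ for $n\ge2$. So
\eqref{eq:id} holds without the term $\sum p_nG(\la_n^2/\om_n^2)$.

In Lemma~\ref{lem:spec} we omit that term as well. For $s<1$ the proof uses
only $p_n\asymp y/(n^2+y^2)$ and the inequality
$p_n|d_{nm}-\rho_m|\le p_m|d_{nm}-\rho_n|$ for $n<m$, and both remain
true. For $s=1$ the numbers $yp_n$ increase to $2\eps_n\in[1,2]$. The same
argument then places all limit points of $yK$ in $[\cE/2,\cE]$, which is
enough. The proof now ends as that of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Two auxiliary estimates}\label{sec:app}

The first lemma is a periodic form of the Trudinger-type inequality of
\textsc{Ozawa}~\cite{Oz}.

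\begin{lemma}\label{lem:exp}
Suppose that $f$ is real and $2$-periodic, $\langle f\rangle=0$ and
$|f|_{1/2}\le T$. Then $\langle\cosh2f-1\rangle\le c(T)\|f\|^2$.
\end{lemma}

\begin{proof}
Let $f\ne0$, $p>2$ and $R:=T^2/\|f\|^2$. The Hausdorff--Young and H\"older
inequalities give
\begin{align*}
  \langle|f|^p\rangle&\le\Bigl(\sum_k(R+|k|)|\hat f_k|^2\Bigr)^{p/2}
   \Bigl(\sum_{k\ne0}(R+|k|)^{-p/(p-2)}\Bigr)^{p/2-1}\\
  &\le(2T^2)^{p/2}\,p^{p/2-1}R^{-1}=2(2pT^2)^{p/2-1}\|f\|^2.
\end{align*}
The final bound also holds for $p=2$. Multiply it by $2^p/p!$ and sum over
even $p\ge2$.
\end{proof}

The function $G$ satisfies
\begin{equation}\label{eq:G}
  G(tr)=G(t)+G(r)+(t-1)(r-1),\qquad
  G(t)\ge\frac{(t-1)^2}{2\max(1,t)}.
\end{equation}
Considering $t\le2$ and $t>2$ separately, we deduce that
\begin{equation}\label{eq:Gprod}
  G(tr)\lesssim G(t)+(r-1)^2,\qquad t>0,
\end{equation}
if $r$ stays in a compact subset of $(0,\infty)$.

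For a positive sequence $c$ we put
\[
  \cN_s(c):=\sum_{n=1}^\infty n^{2s-2}G(c_n/\bar c_n),\qquad
  E_N=E_N(c):=\sum_{n\le N}G(c_n/\bar c_N).
\]
By \eqref{eq:G},
\begin{equation}\label{eq:EN}
  \sum_{n\le N}G(tc_n)=E_N+NG(t\bar c_N),
\end{equation}
so $E_N$ is the minimum of the left-hand side over $t>0$. The quantities
$E(c)$ and $J_y(c)$ were defined in Section~\ref{sec:main}. Of the weights
we use only that $p_n\asymp y/(n^2+y^2)$.

\begin{lemma}\label{lem:ent}
Suppose that $c$ is a positive sequence and $1/2\le s\le1$.
\begin{itemize}
\item[(a)] The sequence $E_N$ is nondecreasing and tends to $E(c)$.
\item[(b)] For $s<1$, $\cN_s(c)<\infty$ if and only if
  $\int_1^\infty J_y(c)y^{2s-2}dy<\infty$.
\item[(c)] For $s>1/2$, $\cN_s(c)<\infty$ if and only if
  $\sum n^{2s-2}G(tc_n)<\infty$ for some $t>0$.
\item[(d)] If $\cN_s(c)<\infty$, then $\sum c_n/n^2<\infty$.
\end{itemize}
\end{lemma}

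\begin{proof}
By the minimum property, $E_N$ is nondecreasing and $E_N\le E(c)$. Suppose
that $\sup E_N<\infty$. Since $G(c_1/\bar c_N)\le E_N$, the sequence
$1/\bar c_N$ has a limit point $t\in(0,\infty)$. Fatou's lemma gives
$\sum G(tc_n)\le\sup E_N$, which proves (a).

Put $x_N:=c_N/\bar c_N$. For $N\ge2$, relation \eqref{eq:EN} gives
\[
  E_N-E_{N-1}=G(x_N)+(N-1)\,G\Bigl(\frac{N-x_N}{N-1}\Bigr).
\]
If $\cN_s(c)<\infty$, then $G(x_N)=o(N)$, so $x_N\le N/2$ for large $N$.
The last term is then $\lesssim(x_N-1)^2/N\lesssim G(x_N)$. Thus
$\cN_s(c)<\infty$ if and only if $\sum N^{2s-2}(E_N-E_{N-1})<\infty$.
Together with (a) this proves (c) for $s=1$. For $s<1$, summation by parts
and monotonicity turn the last condition into
\begin{equation}\label{eq:eta}
  \sum_{j\ge0}2^{j(2s-1)}\eta_j<\infty,\qquad\eta_j:=2^{-j}E_{2^j}.
\end{equation}

Let $s<1$. We have $J_y(c)\gtrsim\eta_j$ for $2^j\le y<2^{j+1}$, and
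$E_N\le\sum_{n\le N}G(tc_n)$ for every $t$. This gives the ``if'' parts of
(b) and (c).

Conversely, assume \eqref{eq:eta}, so that $\eta_j\to0$. Put
$\sigma_j:=\bar c_{2^j}$ and $\xi_j:=|\log(\sigma_j/\sigma_{j-1})|$. By
\eqref{eq:EN} with $N=2^{j-1}$ and $t=1/\sigma_j$ we have
$G(\sigma_{j-1}/\sigma_j)\le2\eta_j$. Hence $\xi_j\to0$ and
$\xi_j^2\lesssim\eta_j$. In particular,
$\xi_{j+1}+\dots+\xi_i\le(i-j)/4+O(1)$ for $i>j$. Since
$G(e^\xi)\le\xi^2e^{|\xi|}$, it follows that
\[
  G(\sigma_i/\sigma_j)\lesssim(i-j)e^{(i-j)/4}(\eta_{j+1}+\dots+\eta_i).
\]
For $2^j\le y<2^{j+1}$ we take $t=1/\sigma_j$ in the definition of $J_y$,
split the sum dyadically and use \eqref{eq:EN}. As $e^{1/4}/2<3/4$, this
gives
\[
  J_y(c)\lesssim\sum_{i\ge j}2^{j-i}\bigl[\eta_i+G(\sigma_i/\sigma_j)\bigr]
  \lesssim\sum_{i\ge j}(3/4)^{i-j}\eta_i .
\]
Multiply by $2^{j(2s-1)}\le2^{i(2s-1)}$ and sum over $j$. This completes
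the proof of (b).

If $1/2<s<1$, then $\sum2^{j(2s-1)}\xi_j^2<\infty$ implies that $\sigma_j$
has a limit $1/t\in(0,\infty)$. Moreover,
$|\log t\sigma_j|\le\sum_{i>j}\xi_i$, so
$\sum2^{j(2s-1)}G(t\sigma_j)<\infty$ by Young's convolution inequality. By
\eqref{eq:EN},
\[
  \sum_nn^{2s-2}G(tc_n)\lesssim
  \sum_j2^{j(2s-1)}\bigl[\eta_j+G(t\sigma_j)\bigr]<\infty,
\]
which completes the proof of (c).

Finally, $\cN_{1/2}(c)\le\cN_s(c)$. So under the assumption of (d), part
(b) shows that $J_y(c)<\infty$ for some $y$. Assertion (d) now follows from
the inequality $t\le2G(t)+2$.
\end{proof}

\end{document}
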